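\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\MSb}{\overline{\rm MS}}

\begin{document}
\title{Reheating in $f(\phi)R$ gravity at next-to-leading order
and the lowest reheating temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the total decay rate of the inflaton in $f(\phi)R$ gravity
to next-to-leading order in the gauge, Yukawa and quartic couplings of a
general light, renormalizable matter sector. The result holds uniformly
in the curvature couplings of the matter scalars, including the conformal
point at which the tree-level rate vanishes. Its minimum over these
couplings is scheme independent, and is proportional to the slope of the
$a$-function of the matter sector at the scale $m/\sqrt e$ ($m$ is the
inflaton mass). This gives a lower bound on the reheating temperature,
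and an upper bound on $|f'|$ at the vacuum, which no choice of curvature
couplings can evade. In the standard model with $m=3\times10^{13}$~GeV
the corrections raise the rate by 1\% for a minimally coupled Higgs field
and by 10\% for a conformally coupled one.
\end{abstract}

\maketitle

The predictions of an inflation model depend on the temperature at which
the hot universe begins, and in most models this temperature is set by
couplings about which nothing is known. Models with $f(\phi)R$ gravity
are an exception. Watanabe and Komatsu \cite{WK} showed that an inflaton
oscillating about its vacuum value, $v$, decays at a rate fixed by
$f'(v)$, much as the scalaron does in $R^2$ inflation \cite{R2}. From
this rate they obtained a lower bound on the reheating temperature,
$T_{\rm rh}$, and an upper bound on $|f'(v)|$. For light decay products
both bounds rest on the tree-level decay into a free, minimally coupled
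scalar. Here we allow the matter fields to have general renormalizable
interactions and arbitrary couplings to curvature, and we obtain the rate
and the bounds at next-to-leading order (NLO).

Why are the interactions needed? A curvature coupling $\xi$ multiplies
the tree-level rate by $(1-6\xi)^2$, and $\xi$ is unknown even for the
Higgs field. Near $\xi=1/6$ the decay proceeds through the trace anomaly
\cite{Dolgov,Watanabe,Kannike}. Gorbunov and Tokareva \cite{GT} added the
lowest-order anomalous rate into gauge bosons to the tree-level rate into
scalars. This sum is still the formula in use \cite{Ema,Antoniadis}, and
it depends on an unspecified renormalization scale. Kamada \cite{Kamada}
calculated the one-loop amplitude into gauge bosons and showed that heavy
fields decouple (see also \cite{secluded}). Kamada and Kuwahara \cite{KK}
studied loop amplitudes into scalars in order to renormalize $\xi$. To
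our knowledge the total rate has not been obtained beyond leading order.
That requires real emission, three-body Yukawa decays, and the
interference between the anomaly and the curvature coupling. We take the
beta functions and one purely gluonic coefficient from the literature,
and derive the remaining two-loop terms below.

Our starting point, in the signature $(-+++)$, is
\begin{equation}
\frac{\cal L}{\sqrt{-g}}=\frac12f(\phi)R-\frac12(\partial\phi)^2
-V(\phi)+L_{\rm m},
\end{equation}
with $f(v)=\Mp^2$, $\Mp=2.436\times10^{18}$~GeV, and
\begin{align}
L_{\rm m}={}&L_{\rm kin}-\frac12\xi_{ab}R\chi_a\chi_b
-\frac{1}{4!}\lambda_{abcd}\chi_a\chi_b\chi_c\chi_d\nonumber\\
&-\frac12\left(y^a_{ij}\chi_a\psi_i\psi_j+{\rm h.c.}\right).
\end{align}
Here $L_{\rm kin}$ contains the canonical, gauge covariant kinetic terms
of real scalars $\chi_a$, Weyl fermions $\psi_i$, and gauge fields $A$.
The gauge group is a product of simple factors and at most one $U(1)$.
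The factor $k$ has coupling $g_k$, dimension $n_k$ and adjoint Casimir
$C^G_k$. Its generators obey $\tr t^At^B=T^\psi_k\delta^{AB}$ on the
fermions and $\tr t^At^B=T^\chi_k\delta^{AB}$ on the real scalars, and
$C_k=t^At^A$ is its Casimir matrix on the scalars. We define
\begin{gather}
h_k=\frac{g_k^2}{16\pi^2},\qquad
\gamma_{ab}=\frac{{\rm Re}\tr(y^ay^{b\dagger})}{16\pi^2},\nonumber\\
b_k=-\frac{11}{3}C^G_k+\frac23T^\psi_k+\frac16T^\chi_k ,
\end{gather}
and count $h_k$, $y^2/16\pi^2$ and $\lambda/16\pi^2$ as $O(h)$. We use
the $\MSb$ scheme in $d=4-2\epsilon$ dimensions at the scale $\mu$.

We work in the regime in which the bounds of \cite{WK} were derived. The
decay is perturbative, with no preheating. The temperature, the expansion
rate and all mass parameters of the matter sector are negligible compared
with the physical inflaton mass, $m$. Fields much heavier than $m$ are
omitted, as they decouple \cite{Kamada}.

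Let $\sigma$ be the canonically normalized inflaton fluctuation in the
Einstein frame. To first order in $\sigma$, matter propagates in the
metric $e^{-2\kappa\sigma}\eta_{\mu\nu}$, where \cite{WK}
\begin{equation}
\kappa=\frac{f'(v)}{2\Mp^2}
\left[1+\frac{3f'(v)^2}{2\Mp^2}\right]^{-1/2}.
\label{eq:kappa}
\end{equation}
The interaction is therefore $-\kappa\sigma T^\mu{}_\mu$. We use the
trace identity \cite{trace,JO}: up to the equations of motion,
$-T^\mu{}_\mu$ is the sum of the renormalized operators
$\partial L_{\rm m}/\partial g^I$, each weighted by the beta function of
the coupling $g^I$, and of an improvement term
$\frac12X_{ab}\Box(\chi_a\chi_b)$.\footnote{A possible divergence of a
flavor current can be absorbed in the beta functions. It first appears at
three loops \cite{JP} and does not affect our results.} With
$\Box\sigma=m^2\sigma$ the interaction becomes $\kappa\sigma(S_X+B)$,
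where
\begin{align}
S_X={}&\frac{m^2}{2}X_{ab}\chi_a\chi_b,\qquad X=1-6\xi,
\label{eq:S}\\
B={}&\sum_kc_kF_k^2
-\frac12\left(\beta^a_{ij}\chi_a\psi_i\psi_j+{\rm h.c.}\right)
\nonumber\\
&-\frac1{4!}\beta_{abcd}\chi_a\chi_b\chi_c\chi_d .
\label{eq:B}
\end{align}
Here $F_k^2=F^A_{\mu\nu}F^{A\mu\nu}$,
$c_k=\beta_{g_k}/2g_k=b_kh_k/2+O(h^2)$, and $\beta^a$ and $\beta_{abcd}$
are the beta functions of $y^a$ and $\lambda_{abcd}$. The term $S_X$ is
just $X_{ab}R\chi_a\chi_b/12$ evaluated on $R=6\kappa\Box\sigma$. All
operators are minimally subtracted, and we take Eqs.~(\ref{eq:S}) and
(\ref{eq:B}) as the definition of the renormalized $\xi$.

For two scalar operators we define
\begin{equation}
(P,Q)=\frac{16\pi}{m^4}\,{\rm Re}\sum_n\int d\Phi_n\,
\langle n|P|0\rangle^*\langle n|Q|0\rangle ,
\end{equation}
where the sum is over all matter states of invariant mass $m$, with the
usual symmetry factors. This is the spectral function of a two-point
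correlator, and so it is infrared finite. The total decay rate is
\begin{equation}
\Gamma=\frac{\kappa^2m^3}{32\pi}W,\qquad W=(S_X+B,S_X+B).
\label{eq:Gamma}
\end{equation}
One free, minimally coupled scalar gives $W=1$, which is the case used
for the bounds in \cite{WK}.

Equation~(\ref{eq:Gamma}) determines the dependence on $\xi$ to all
orders. Flat-space correlators do not involve $\xi$, and $(P,Q)$ is a
positive semidefinite inner product. Let $-S_{X_*}$ be the orthogonal
projection of $B$ on the span of the gauge invariant operators $S_X$.
Then
\begin{align}
W&=W_{\min}+(S_{X-X_*},S_{X-X_*}),\nonumber\\
W_{\min}&=(B,B)-(S_{X_*},S_{X_*}).
\label{eq:exact}
\end{align}
A change of scheme or of $\mu$ only relabels the members of the family
$S_X+B$, and so it leaves $W_{\min}$ unchanged. (Anselmi \cite{Anselmi}
has used a similar minimization for integrated trace correlators.)

Which diagrams do we need? An $\ell$-loop two-point diagram contributes
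$O(X^2h^{\ell-1})$ to $(S_X,S_X)$, $O(Xh^\ell)$ to $(S_X,B)$, and
$O(h^{\ell+1})$ to $(B,B)$. At $\ell=1$ the amplitude into
$\chi_a\chi_b$ is $m^2X_{ab}$, and the amplitude into two gauge bosons
has modulus $2|c_k|m^2$ for each of two helicity states. Hence
\begin{equation}
W_{\rm LO}=\tr X^2+8\sum_kn_kc_k^2 ,
\label{eq:LO}
\end{equation}
which is the known result.\footnote{For $\kappa^2=1/6\Mp^2$ the second
term gives $\Gamma=\sum_kn_kb_k^2\alpha_k^2m^3/(1536\pi^3\Mp^2)$. This
agrees with \cite{Antoniadis}, and is half of the rate printed in
\cite{GT,Ema}.} NLO consists of the terms with $\ell=2$, together with
the two-loop term of $c_k$. The interference $(S_X,B)$ belongs to this
order, since it is a relative $O(h)$ correction when $X\sim h$. The
quartic operator in $B$, and the overlaps of $F_k^2$ with the Yukawa
operator and with $F_l^2$ for $l\ne k$, all start at $\ell=3$.

Several of the diagrams are self-energy insertions, which we treat
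together by the dispersive method (see, e.g., \cite{BBB}). Suppose that a
renormalized Euclidean propagator is multiplied by
$1+u[\ln(p^2/\mu^2)-K]$. To first order in $u$ we may replace $1/p^2$ by
\begin{equation}
\frac{e^{-uK}}{\mu^{2u}}(p^2)^{u-1}
=\frac{e^{-uK}}{\mu^{2u}}\frac{\sin\pi u}{\pi}
\int_0^\infty\frac{t^{u-1}dt}{p^2+t},
\end{equation}
which is a superposition of free propagators. Let $w(z)$ be the two-body
rate when the particle on this line has squared mass $zm^2$, normalized
to $w(0)=1$. Integrating over $t=zm^2$ and expanding in $u$, we find that
the insertion multiplies the rate by
\begin{equation}
1+u\left[L-K+\int_0^1\frac{w(z)-1}{z}dz\right],\quad
L\equiv\ln\frac{m^2}{\mu^2}.
\label{eq:insertion}
\end{equation}
For the other three-body cuts we use $z_{ij}=(p_i+p_j)^2/m^2$, which add
up to one, and
\begin{equation}
\frac{d\Phi_3}{\Phi_2}=\frac{m^2}{16\pi^2}
\frac{e^{\epsilon(\gamma_E-L)}}{\Gamma(1-\epsilon)}
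\frac{dz_{13}\,dz_{23}}{(z_{12}z_{13}z_{23})^{\epsilon}},
\label{eq:ps}
\end{equation}
where $\Phi_2=1/8\pi$ at $d=4$. In amplitudes we contract momenta so that
timelike vectors have positive squares.

We begin with the Yukawa interaction. A state $\chi_a\psi\psi$ is reached
either directly from $B$, or from $S_X$ through a virtual scalar of
squared momentum $zm^2$. The two amplitudes have the same spinor
structure, of squared modulus $zm^2$, and its coefficient is
$U^a=X_{ab}y^b/z-\beta^a$. Adding the conjugate state, we obtain
\begin{equation}
\delta W=\frac{2}{16\pi^2}\int_0^1dz\,z(1-z)\tr(U^aU^{a\dagger}).
\label{eq:yukreal}
\end{equation}
The term quadratic in $X$ is one cut of the scalar self-energy diagram.
The fermion loop is proportional to $p^2$ times the massless bubble, so
that $u=\gamma$ and $K=2$, while $w=1-z$. Equation~(\ref{eq:insertion}),
applied to both lines, gives $2(L-3)\tr(X^2\gamma)$ for the sum of the
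cuts.

The other two terms of Eq.~(\ref{eq:yukreal}) are finite and have no
virtual partners. Indeed, the one-loop amplitude from the Yukawa operator
into $\chi\chi$ is a bubble on one external leg. Both the bubble and its
counterterm are proportional to $p_i^2$ and vanish on shell. The Yukawa
terms are thus
\begin{equation}
\delta W_y=2(L-3)\tr(X^2\gamma)-\tr(X\dot\gamma)
+\frac{\tr(\beta^a\beta^{a\dagger})}{48\pi^2},
\label{eq:yuk}
\end{equation}
where $\dot\gamma=d\gamma/d\ln\mu$.

Next we turn to the bosonic interactions. With the measure
$d^d\ell/i\pi^{d/2}$ and the $\MSb$ factor included, the massless bubble
and the on-shell triangle are
\begin{equation}
I_2=\frac{r}{\epsilon(1-2\epsilon)},\qquad
I_3=\frac{r}{\epsilon^2m^2},
\end{equation}
with $r=e^{-\epsilon(L-i\pi)}[1-\pi^2\epsilon^2/12+O(\epsilon^3)]$.
Rescattering through the quartic coupling replaces $X_{ab}$ by
$X_{ab}-\lambda_{abcd}X_{cd}I_2/32\pi^2$. After subtraction of the pole,
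this gives
\begin{equation}
\delta W_\lambda=(L-2)\frac{X_{ab}\lambda_{abcd}X_{cd}}{16\pi^2}.
\label{eq:quartic}
\end{equation}

The gauge factors contribute separately at this order, so we drop the
label $k$ for the moment. Consider the state $\chi(p_1)\chi(p_2)A(p_3)$,
and define
\begin{equation}
J=g\left(\frac{p_1\cdot\varepsilon}{p_1\cdot p_3}
-\frac{p_2\cdot\varepsilon}{p_2\cdot p_3}\right).
\end{equation}
Apart from the generator, emission from the legs of $S_X$ gives
$-m^2XJ$. The vertex of $cF^2$ for outgoing gauge bosons is
\begin{equation}
-4c\left[(q_1\cdot q_2)(\varepsilon_1\cdot\varepsilon_2)
-(q_1\cdot\varepsilon_2)(q_2\cdot\varepsilon_1)\right].
\label{eq:vertex}
\end{equation}
The second boson splits into the scalars if we put $q_1=p_3$,
$q_2=p_1+p_2$ and $\varepsilon_2=g(p_1-p_2)/q_2^2$. The result is
$-2cm^2Jz_{13}z_{23}/z_{12}$. Since the polarization sum of $|J|^2$ is
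$4g^2z_{12}/(m^2z_{13}z_{23})$, this state contributes
\begin{equation}
4h\!\int\! dz_{13}dz_{23}\frac{z_{12}}{z_{13}z_{23}}
\tr\!\left[C\Big(X+2c\frac{z_{13}z_{23}}{z_{12}}\Big)^{2}\right].
\label{eq:gaugereal}
\end{equation}
We now complete each of its three terms with the virtual corrections.

For the $X^2$ term we restore the $d$-dimensional measure (\ref{eq:ps}).
In units of $h\tr(X^2C)$ the integral is
\begin{align}
&4e^{\epsilon(\gamma_E-L)}
\frac{\Gamma(-\epsilon)^2\Gamma(2-\epsilon)}
{\Gamma(1-\epsilon)\Gamma(2-3\epsilon)}\nonumber\\
&\qquad=e^{-\epsilon L}\left(\frac4{\epsilon^2}+\frac8\epsilon+24
-\frac{7\pi^2}{3}\right)+O(\epsilon).
\label{eq:real}
\end{align}
The only virtual diagram that is not scaleless is the exchange of a gauge
boson between the two scalars. In Feynman gauge its numerator is
$(2p_1+\ell)\cdot(2p_2-\ell)=2m^2+\ell^2-(p_1+\ell)^2-(p_2-\ell)^2$, and
the last two terms give scaleless integrals. The renormalized operator
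$\chi\chi$ is $1-3hC/\epsilon$ times the bare one, as for a scalar mass
term. The amplitude is therefore multiplied by
$1-hC(2m^2I_3+I_2+3/\epsilon)$, which contributes
\begin{equation}
e^{-\epsilon L}\left(-\frac4{\epsilon^2}-\frac2\epsilon-4
+\frac{7\pi^2}{3}\right)-\frac6\epsilon
\end{equation}
in the same units. The poles cancel against Eq.~(\ref{eq:real}) and leave
\begin{equation}
\delta W_{XX}=(20-6L)\,h\tr(X^2C).
\label{eq:XX}
\end{equation}

The term linear in $X$ has three cuts. The first is the cross term of
Eq.~(\ref{eq:gaugereal}). Its integrand is constant, and it equals
$8hc\tr(XC)$.

The second cut is through two gauge bosons, which $S_X$ produces by the
scalar loop familiar from Higgs decay into photons. For a loop mass $M$
this shifts $c$ in Eq.~(\ref{eq:vertex}) by \cite{Kamada}
\begin{equation}
\delta c=-\frac{h\tr(XC)}{n}\int
\frac{m^2x_1x_2\,dx_1dx_2}{M^2-x_1x_2m^2},
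\end{equation}
where $x_1,x_2>0$ and $x_1+x_2<1$. At $M=0$ we have
$\delta c=h\tr(XC)/2n$, and Eq.~(\ref{eq:LO}) changes by
$16nc\,\delta c=8hc\tr(XC)$.

The third cut is through two scalars. Joining the vertex
(\ref{eq:vertex}) to the seagull and to the two scalar-exchange diagrams
of $AA\to\chi\chi$ gives the amplitude
\begin{equation}
-2hcC\int\frac{d^dq_1}{i\pi^{d/2}}\,
\frac{2(d-1)\,q_1\cdot q_2+2N/t}{q_1^2q_2^2},
\end{equation}
where $q_1+q_2=p_1+p_2$, $t=(p_1-q_1)^2$, and
$N=4[(q_1\cdot q_2)(p_1\cdot p_2)-(q_2\cdot p_1)(q_1\cdot p_2)]$. Terms
with $q_1^2$ or $q_2^2$ in the numerator are scaleless. Dropping them, we
have $2q_1\cdot q_2=m^2$ and $N=-t(2m^2+t)$. Only a bubble remains, in
which $t$ averages to $-m^2/2$. The amplitude is then
\begin{equation}
-2hcC\,(d-4)\,m^2I_2\longrightarrow4hcC\,m^2 .
\label{eq:rational}
\end{equation}
It is finite, and its interference with $m^2X$ is again $8hc\tr(XC)$.
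(For scalar QED our two virtual amplitudes into $\chi\chi$ agree with the
massless limits of those in \cite{KK}.) The three cuts add up to
\begin{equation}
\delta W_{Xc}=24\,hc\tr(XC).
\label{eq:Xc}
\end{equation}

The term of order $c^2$ is the two-loop spectral function of $F^2$. In a
pure gauge theory it is known from Higgs decay into gluons
\cite{Hgg}: the lowest-order result for the $\MSb$ operator is multiplied
by $1+hC^G(73-22L)/3$. Matter enters at two loops only through the vacuum
polarization on either line. This has $u=\frac23hT^\psi$, $K=\frac53$ for
fermions, and $u=\frac16hT^\chi$, $K=\frac83$ for scalars. When one boson
is massive, the squared vertex (\ref{eq:vertex}) gives $(1-z)^2$ and the
phase space gives $1-z$. Thus $w=(1-z)^3$, and the integral in
Eq.~(\ref{eq:insertion}) is $-11/6$. The relative corrections are
$\frac43hT^\psi(L-\frac72)$ and $\frac13hT^\chi(L-\frac92)$, so that
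\begin{align}
\delta W_{cc}&=8nc^2h\,(E+2bL),\nonumber\\
E&=\frac{73}{3}C^G-\frac{14}{3}T^\psi-\frac32T^\chi .
\label{eq:cc}
\end{align}

We add Eqs.~(\ref{eq:LO}), (\ref{eq:yuk}), (\ref{eq:quartic}),
(\ref{eq:XX}), (\ref{eq:Xc}) and (\ref{eq:cc}), and complete the square
as in Eq.~(\ref{eq:exact}). With $\Delta=X-X_*$, our main result is
\begin{align}
W={}&W_{\min}+\tr\Delta^2
+(L-2)\frac{\Delta_{ab}\lambda_{abcd}\Delta_{cd}}{16\pi^2}\nonumber\\
&+2(L-3)\tr(\Delta^2\gamma)\nonumber\\
&+(20-6L)\sum_kh_k\tr(\Delta^2C_k),
\label{eq:main}\\
X_*={}&\frac12\dot\gamma-6\sum_kb_kh_k^2C_k,
\label{eq:Xstar}\\
W_{\min}={}&\sum_k2n_k\frac{\beta_{g_k}^2}{g_k^2}
\left[1+h_k(E_k+2b_kL)\right]\nonumber\\
&+\frac{\tr(\beta^a\beta^{a\dagger})}{48\pi^2}.
\label{eq:Wmin}
\end{align}
The gauge beta functions are needed at two loops and the Yukawa beta
functions at one loop. The omitted terms in $W$ are of order
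$h^2(\|X\|+h)^2$. Provided that some $b_k$ is nonzero, the relative error
is therefore $O(h^2)$ {\it uniformly in $\xi$}.

What does the minimum measure? The couplings of a renormalizable theory
obey a gradient formula \cite{JO}, which gives
$d\tilde A/d\ln\mu=G_{IJ}\beta^I\beta^J$. At fixed points the function
$\tilde A$ is proportional to the Euler anomaly $a$. For a simple gauge
group, Eqs.~(2.10) and (2.11) of \cite{JP} read in our notation
\begin{align}
\frac{d\tilde A}{d\ln\mu}={}&2n\frac{\beta_g^2}{g^2}
\left[1+h\Big(17C^G-\frac{10}{3}T^\psi-\frac76T^\chi\Big)\right]
\nonumber\\
&+\frac{\tr(\beta^a\beta^{a\dagger})}{48\pi^2}+O(h^4),
\label{eq:gradient}
\end{align}
and for a product group the first line is summed over the factors. The
coefficient of $h$ in the bracket is exactly $E+2b$. Setting $L=1$ in
Eq.~(\ref{eq:Wmin}), we find
\begin{equation}
\min_\xi\Gamma=\frac{\kappa^2m^3}{32\pi}
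\left[\left.\frac{d\tilde A}{d\ln\mu}\right|_{\mu=m/\sqrt e}
+O(h^4)\right].
\label{eq:a}
\end{equation}
The part of the decay that cannot be tuned away is thus the rate at which
the matter sector loses degrees of freedom along its renormalization
group flow, evaluated just below the inflaton mass. A close relation
between trace correlators and the flow of $a$ is well known in field
theory \cite{JO,Anselmi,flow}. As we did not use it, the agreement also
tests all four NLO coefficients in Eq.~(\ref{eq:Wmin}).

We define the reheating time by $3H=\Gamma$ and assume prompt
thermalization, as in \cite{WK}. Then
$\pi^2g_*T_{\rm rh}^4/30=\Gamma^2\Mp^2/3$, where $g_*$ counts the
relativistic degrees of freedom. Since $W\ge W_{\min}$, we obtain
\begin{equation}
T_{\rm rh}\ge\frac{|\kappa|\sqrt{m^3\Mp W_{\min}}}{4\pi(40)^{1/4}}
\left(\frac{g_*}{100}\right)^{-1/4}.
\label{eq:T}
\end{equation}
Equivalently, an upper limit on $T_{\rm rh}$ constrains $f$ through
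\begin{align}
&\frac{|f'(v)|}{\sqrt{1+3f'(v)^2/2\Mp^2}}\nonumber\\
&\quad\le\frac{8\pi(40)^{1/4}}{\sqrt{W_{\min}}}\,T_{\rm rh}
\left(\frac{\Mp}{m}\right)^{3/2}\left(\frac{g_*}{100}\right)^{1/4}.
\label{eq:f}
\end{align}
Both inequalities are saturated at $X=X_*$, so they cannot be improved
without information on $\xi$. If $\xi$ is known, they become equalities
with $W$ in place of $W_{\min}$.

Let us apply these results to the standard model. We write the Higgs
potential as $\lambda(H^\dagger H)^2$, keep only the top Yukawa coupling,
and put $h_t=y_t^2/16\pi^2$ and $h_\lambda=\lambda/16\pi^2$. There are
four real scalars, and $X$ is $x=1-6\xi$ times the unit matrix. We have
$\gamma=3h_t$, $\lambda_{abcc}=12\lambda\delta_{ab}$, $C_2=3/4$ and
$C_Y=1/4$. For $SU(3)$, $SU(2)$ and $U(1)_Y$, the pair $(T^\psi,T^\chi)$
is $(6,0)$, $(6,1)$ and $(10,1)$, respectively. At $\mu=m$,
Eqs.~(\ref{eq:main})--(\ref{eq:Wmin}) become
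\begin{align}
W={}&W_{\min}+4(x-x_*)^2\nonumber\\
&\times(1+15h_2+5h_Y-18h_t-24h_\lambda),\\
x_*={}&3h_tr_t+\tfrac{57}{4}h_2^2-\tfrac{41}{4}h_Y^2,\\
W_{\min}={}&16r_3^2(1+45h_3)+6r_2^2\left(1+\tfrac{115}{6}h_2\right)
\nonumber\\
&+2r_Y^2\left(1-\tfrac{289}{6}h_Y\right)+4h_tr_t^2,
\end{align}
where $r_k=\beta_{g_k}/g_k$ and $r_t=\beta_{y_t}/y_t$ are \cite{Buttazzo}
\begin{align}
r_3&=h_3\left(-7-26h_3+\tfrac92h_2+\tfrac{11}{6}h_Y-2h_t\right),
\nonumber\\
r_2&=h_2\left(-\tfrac{19}{6}+12h_3+\tfrac{35}{6}h_2+\tfrac32h_Y
-\tfrac32h_t\right),\nonumber\\
r_Y&=h_Y\left(\tfrac{41}{6}+\tfrac{44}{3}h_3+\tfrac92h_2
+\tfrac{199}{18}h_Y-\tfrac{17}{6}h_t\right),\nonumber\\
r_t&=\tfrac92h_t-8h_3-\tfrac94h_2-\tfrac{17}{12}h_Y .
\end{align}

For $m=3\times10^{13}$~GeV we adopt the representative values
$g_3^2=0.327$, $g_2^2=0.294$, $g_Y^2=0.181$, $y_t^2=0.215$ and
$\lambda=-0.01$ (cf.\ \cite{Buttazzo,Ema}). The leading-order minimum is
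then $3.69\times10^{-3}$. The NLO terms from $SU(3)$, $SU(2)$, $U(1)_Y$
and the three-body top decay add $358$, $3$, $-5$ and $1$ in units of
$10^{-6}$, and we find
\begin{equation}
W\simeq4.04\,(1-6\xi+3\times10^{-5})^2+4.05\times10^{-3}.
\end{equation}
The correction is 1\% at minimal coupling and 10\% at conformal coupling.
The latter exceeds the 4\% by which the leading-order rate moves under
the customary choice $\mu=m/2$.

The numerical coefficient in Eq.~(\ref{eq:f}) is now $9.9\times10^2$ for
unknown $\xi$, and $31$ if the Higgs field is minimally coupled. The
coefficient $63$ of \cite{WK} lies between the two, and does not give a
valid bound for $1/12\lesssim\xi\lesssim1/4$. For
$f(\phi)=M_0^2+\zeta\phi^2$, Eq.~(\ref{eq:T}) gives
\begin{equation}
T_{\rm rh}\ge8.5\times10^{7}~{\rm GeV}
\left(1+\frac{\Mp^2}{6\zeta^2v^2}\right)^{-1/2}
\label{eq:example}
\end{equation}
at this mass, with $g_*=106.75$. The limit $|\zeta|v\gg\Mp$ also
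describes $R^2$ inflation. The definition of $T_{\rm rh}$ in
\cite{Ema,Antoniadis} would multiply the number by $\sqrt{6/5}$.

Part of the bound survives even if the particle content is unknown.
Suppose that we add weakly coupled scalars and fermions with masses far
from $m$, and possibly new simple gauge factors that commute with the
standard ones. They may cancel $b_3$ and $b_2$, but they can only
increase $b_Y$, and hence also $g_Y(m)$ at one loop. Every term of
Eq.~(\ref{eq:LO}) is non-negative, and so at leading order
\begin{equation}
W\ge2\left(\tfrac{41}{6}h_Y^{\rm SM}\right)^2\simeq1.2\times10^{-4}.
\label{eq:hyper}
\end{equation}
The prefactor in Eq.~(\ref{eq:example}) then becomes
$1.5\times10^7\,(106.75/g_*)^{1/4}$~GeV. This bound is attained, at the
same order, by adding light fields of zero hypercharge. Three Weyl octets
and two real scalar octets cancel $b_3$. Two Weyl triplets, one real
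scalar triplet and one complex scalar doublet of $SU(2)$ cancel $b_2$.
The argument does not apply if hypercharge is embedded in a larger group
below $m$.

Finally, we check the terms that Eq.~(\ref{eq:gradient}) does not test.
The one-loop running of $X$ is that of a scalar mass matrix,
\begin{equation}
\frac{dX_{ab}}{d\ln\mu}
=\Big\{\gamma-3\sum_kh_kC_k,X\Big\}_{ab}
+\frac{\lambda_{abcd}X_{cd}}{16\pi^2},
\end{equation}
and it cancels the explicit logarithms in Eq.~(\ref{eq:main}). The term
of $W$ linear in $X$ has no logarithm at $O(h^2)$. Since $W$ cannot
depend on $\mu$, the running of our $X$ has no inhomogeneous term at two
loops. This was found for scalar QED, and anticipated in general, in
\cite{KK}.

The constants can be tested with supersymmetry. In ${\cal N}=4$
Yang-Mills theory with gauge group $SU(N_c)$, take $X$ traceless in the
six flavors. Then $S_X$ is a protected operator, and its correlator must
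receive no correction. In this theory $\gamma=4hN_c$, $C=N_c$ and
$\lambda_{abcd}X_{cd}=-2g^2N_cX_{ab}$. The relative correction in
Eq.~(\ref{eq:main}) is
\begin{equation}
hN_c\left[8(L-3)+(20-6L)-2(L-2)\right]=0,
\end{equation}
as required.

To test the interference, take a chiral superfield $\Phi$ with scalar
component $\varphi$, and $S_X=xm^2\bar\Phi\Phi|_{\theta=0}$. For the
superpotential $y\Phi^3/6$ we have
$B=\beta_y\Phi^3|_{\theta^2}/6+{\rm h.c.}$ We may move the two
supercharges from $B$ to $S_X$ in the inner product, and use the equation
of motion $\bar\Phi\Phi|_{\bar\theta^2}=-y\varphi^3/2$. With
$(\varphi^3,\varphi^3)=6/(16\pi^2m^2)$ this gives
$2(S_X,B)=-2xy\beta_y/16\pi^2$. It equals $-\tr(X\dot\gamma)$, since
$\gamma=y^2/32\pi^2$.

In supersymmetric QED we have $B=-c{\cal W}^2|_{\theta^2}+{\rm h.c.}$,
where ${\cal W}$ is the field strength superfield. For unit charge the
Konishi anomaly \cite{Konishi} is
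$\bar\Phi\Phi|_{\bar\theta^2}=-h{\cal W}^2$. With
$({\cal W}^2,{\cal W}^2)=4/m^2$, the same step gives $2(S_X,B)=16xhc$.
The comparison must be made in dimensional reduction, where the amplitude
(\ref{eq:rational}) vanishes because the gauge field has four components.
Our other two gauge cuts give $32xhc$. The gaugino coupling has
$\gamma=2h$ and gives $-16xhc$, so the two calculations agree.

Our formulas are perturbative expansions, and the stated errors are
orders in $h$ rather than rigorous bounds on a remainder. They do not
cover particles with masses close to $m$, which can lower the rate into
gauge bosons below Eq.~(\ref{eq:hyper}). Nor do they cover values of
$\xi$ large enough to cause preheating. It would be useful to extend the
calculation across such mass thresholds.

To summarize, the inflaton decay rate in $f(\phi)R$ gravity is given at
NLO by Eqs.~(\ref{eq:Gamma}) and (\ref{eq:main})--(\ref{eq:Wmin}), for a
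general light matter sector with arbitrary curvature couplings. The
smallest rate that these couplings allow is fixed by the slope of the
$a$-function, Eq.~(\ref{eq:a}). The resulting bounds on $T_{\rm rh}$ and
$f'(v)$, Eqs.~(\ref{eq:T}) and (\ref{eq:f}), are sharp and require no
assumption about how the Higgs field or any other scalar couples to
curvature.

\end{document}
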